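\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Kru\v{z}kov's inequalities and fractional diffusion]{Kru\v{z}kov's inequalities characterize entropy solutions of fractional degenerate convection-diffusion equations}
\author{Claude}
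\date{Autonomous unpublished manuscript}


\begin{abstract}
Entropy solutions of conservation laws with non-local diffusion are defined either by splitting the diffusion operator or by prescribing a dissipation measure. We prove that neither is necessary: every bounded function satisfying the plain Kru\v{z}kov inequalities, with the whole operator acting on the test function, is an entropy solution. In particular, Alibaud's intermediate solutions are unique. The result holds in any dimension, for every L\'evy measure, and without smoothness or non-degeneracy conditions on the non-linearities. We also show that the non-local dissipation is exactly the absolutely continuous part of the entropy production. The main tool is a new almost everywhere maximum principle for finite families of L\'evy operators.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the admissibility of bounded weak solutions of the non-local and possibly degenerate equation
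\begin{equation}\label{eq}
\del_tu+\nabla\cdot f(u)=g_\mu[A(u)]\qquad\text{in }Q_T=\R^d\times(0,T).
\end{equation}
The flux $f:\R\ra\R^d$ is continuous and locally of bounded variation, $A:\R\ra\R$ is continuous and non-decreasing, and
\[
g_\mu[\phi](x)=\int_{|z|>0}\phi(x+z)-\phi(x)-z\cdot\nabla\phi(x)\one_{|z|<1}\ \dif\mu(z),
\]
where $\mu$ is a L\'evy measure, i.e.~$\mu\geq0$ and $\int|z|^2\wedge1\ \dif\mu<\infty$. These are our only standing assumptions. In particular $A$ may be constant on intervals, and $\mu$ need not be symmetric or have a density. The choice $\dif\mu=c_\lambda|z|^{-d-\lambda}\dif z$ with $\lambda\in(0,2)$ gives $g_\mu=-(-\Delta)^{\lambda/2}$. If also $A(u)=u$, then \eqref{eq} is a fractional conservation law.

We recall the part of the literature that bears on our question. There are cases where weak solutions of \eqref{eq} are determined by their initial data, such as fractional conservation laws with $\lambda>1$ \cite{DGV} and equations without convection \cite{dTEJ}. In general they are not. For the fractional Burgers equation with $\lambda<1$, shocks form \cite{ADV} and weak solutions are non-unique \cite{AA}. The obvious analogue of Kru\v{z}kov's admissibility condition \cite{Kr} is
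\begin{equation}\label{plain}
\del_t|u-k|+\nabla\cdot q_k(u)\leq g_\mu\big[|A(u)-A(k)|\big]\quad\text{in }\mathcal D'(Q_T),\quad\text{for all }k\in\R,
\end{equation}
where $q_k(u)=\sgn(u-k)(f(u)-f(k))$. Alibaud \cite{Al} considered this condition for fractional conservation laws, under the name of \emph{intermediate solutions}. It does not suffice for doubling the variables, and he based his well-posedness theory on a stronger condition in which small and large jumps are treated differently. A similar device appears in \cite{CGL} for equations with memory.

The later theory has followed this path. Karlsen and Ulusoy \cite{KU} treated L\'evy operators, Cifani and Jakobsen \cite{CJ} proved well-posedness for the degenerate equation \eqref{eq}, and non-integrable solutions were studied in \cite{EJ}. The kinetic formulations of Wei, Duan, and Lv \cite{WDL} and of Alibaud, Andreianov, and Ou\'edraogo \cite{AAO} avoid the splitting. Instead they add an explicit dissipation term to \eqref{plain}, as Chen and Perthame \cite{CP} did for second order equations. The reason given in \cite{WDL} is the expectation that intermediate solutions are not unique. For the local equation with diffusion $\Delta A(u)$, Carrillo \cite{Ca} recovered the dissipation from the equation itself, but he needed to know beforehand that $\nabla A(u)\in L^2$. To our knowledge, the uniqueness of intermediate solutions has remained open, even for fractional conservation laws with $\lambda<1$.

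We prove that \emph{every bounded function satisfying \eqref{plain} is an entropy solution} in the sense of \cite{Al,CJ}. No regularity, energy bound, or integrability of $u$ is required. Hence the whole theory of bounded solutions of \eqref{eq} can be based on \eqref{plain}. The explanation is that the dissipation prescribed in the usual definitions is already contained in the entropy production of \eqref{plain}: it is precisely its absolutely continuous part. For weak solutions, the conclusion even survives if a fixed integrable or bounded function is added to the right-hand side of \eqref{plain}. See Theorem \ref{main}.

This cannot be proved by doubling of variables alone, because it is false for measure-valued solutions (Remark \ref{mv}). We deduce it from a maximum principle which holds almost everywhere (Theorem \ref{MP}). In its proof the time derivative, the space derivatives, and the L\'evy operator are put on the same footing, as the generators of one multi-parameter semigroup. The parameter space supplies the dilations and the volume that a general L\'evy operator lacks.

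Several classical ideas enter the argument. We work with level sets, as in the kinetic formulation of Lions, Perthame, and Tadmor \cite{LPT}. Lemma \ref{short} is related to velocity averaging, and to the use of perturbed elliptic systems by De Philippis and Rindler \cite{DR}. Gaining smallness by passing to a higher level is De Giorgi's idea, which Silvestre \cite{Si} applied to genuinely non-linear conservation laws.

The paper is arranged as follows. Section \ref{sec:def} contains the definitions, the main theorem, and the resulting uniqueness statement. The maximum principle is proved in Section \ref{sec:MP} and the main theorem in Section \ref{sec:proof}. In Section \ref{sec:ext} we treat anisotropic equations and draw some consequences. Two elementary kernel estimates are proved in the appendix.

\section{Entropy formulations and uniqueness}\label{sec:def}

We always work with Borel representatives, and we write $a\vee b=\max\{a,b\}$, $a^\pm=(\pm a)\vee0$, and $\sgn(0)=0$. For a Radon measure $\sigma$, the density of its absolutely continuous part is denoted by $\sigma^{\ac}$. L\'evy operators act on bounded functions in the sense of distributions. For $r>0$ we set $g_\mu=\cG_r+g_\mu^r$, where
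\[
g_\mu^r[\phi](x)=\int_{|z|>r}\phi(x+z)-\phi(x)\ \dif\mu(z).
\]
Thus $g^r_\mu$ is bounded on $L^\infty$, while $\cG_r$ is the sum of a constant drift and the L\'evy operator of the measure $\one_{|z|\leq r}\,\mu$.

\begin{definition}[\cite{Al,CJ}]\label{def:ent}
A function $u\in L^\infty(Q_T)$ is an entropy solution of \eqref{eq} if, for all $k\in\R$ and all $r>0$,
\[
\del_t|u-k|+\nabla\cdot q_k(u)\leq\cG_r\big[|A(u)-A(k)|\big]+\sgn(u-k)\,g_\mu^r[A(u)]\quad\text{in }\mathcal D'(Q_T).
\]
\end{definition}

\begin{definition}\label{def:int}
A function $u\in L^\infty(Q_T)$ is an intermediate solution of \eqref{eq} if it satisfies \eqref{plain}, and a weak solution if it satisfies \eqref{eq} in $\mathcal D'(Q_T)$.
\end{definition}

To compare these notions, we introduce the \emph{entropy production}
\[
m_k=\tfrac12\Big(g_\mu\big[|A(u)-A(k)|\big]-\del_t|u-k|-\nabla\cdot q_k(u)\Big)\in\mathcal D'(Q_T).
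\]
With $\Delta_k=A(u(x+z,t))-A(k)$, we also set
\begin{equation}\label{nr}
\begin{split}
n_k^r&=\tfrac12\Big(g^r_\mu\big[|A(u)-A(k)|\big]-\sgn(u-k)\,g_\mu^r[A(u)]\Big)\\
&=\frac12\int_{|z|>r}|\Delta_k|-\sgn(u(x,t)-k)\,\Delta_k\ \dif\mu(z).
\end{split}
\end{equation}
The second equality uses the monotonicity of $A$. The integrand is nonnegative, so as $r\ra0$, $n^r_k$ increases to a function $n_k:Q_T\ra[0,\infty]$. This is the \emph{non-local dissipation} of \cite{AAO}.

Intermediate solutions are defined by $m_k\geq0$. Entropy solutions are defined by $m_k\geq n_k^r$ for all $r$, or equivalently by $n_k\in L^1_{\rm loc}(Q_T)$ and $m_k\geq n_k$. Therefore entropy solutions are intermediate solutions. Taking $k=\pm\|u\|_{L^\infty}$ shows that intermediate solutions are weak solutions. Here is our main result.

\begin{theorem}\label{main}
Let $u\in L^\infty(Q_T)$ be a weak solution of \eqref{eq}. Assume that there is a function $h\in L^1(Q_T)+L^\infty(Q_T)$ such that $m_k\geq-h$ for all $k\in\R$. Then
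\begin{itemize}
\item[\emph{i)}] $u$ is an entropy solution of \eqref{eq};
\item[\emph{ii)}] for every $k\in\R$, $m_k^{\ac}=n_k$ a.e.~on $\{u\neq k\}$.
\end{itemize}
In particular, intermediate solutions and entropy solutions are the same.
\end{theorem}

The set $\{u=k\}$ is null for all but countably many $k$. Hence part \emph{ii)} says that, apart from these values, the defect measure $m_k-n_k$ is purely singular.

When $f$ and $A$ are Lipschitz, entropy solutions in $L^\infty(Q_T)\cap C([0,T];L^1(\R^d))$ satisfy the $L^1$-contraction principle for every L\'evy measure \cite[Section 5]{CJ}. Together with Theorem \ref{main} this gives the following result.

\begin{corollary}\emph{(Uniqueness)}
Let $f$ and $A$ be locally Lipschitz, and let $u,v\in L^\infty(Q_T)\cap C([0,T];L^1(\R^d))$ satisfy \eqref{plain}. Then, for all $t\in(0,T)$,
\[
\|u(\cdot,t)-v(\cdot,t)\|_{L^1(\R^d)}\leq\|u(\cdot,0)-v(\cdot,0)\|_{L^1(\R^d)}.
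\]
\end{corollary}

Since Theorem \ref{main} assumes no decay at infinity, the uniqueness results of \cite{Al,EJ} for non-integrable solutions carry over in the same way.

\begin{remark}\label{mv}
Let $f=0$, $A(u)=u$, and $g_\mu=-(-\Delta)^{\lambda/2}$. Let $Z_t$ be the corresponding L\'evy process, and let $\nu_{x,t}$ be the law of $u_0(x+Z_t)$ for a bounded non-constant $u_0$. For every $k$, the function $w=\int|\xi-k|\,\dif\nu_{x,t}(\xi)$ solves $\del_tw=g_\mu[w]$. So $\nu$ satisfies the measure-valued form of \eqref{plain} and is a Dirac mass at $t=0$, but it is not a Dirac mass for any $t>0$. Thus DiPerna's uniqueness theorem \cite{Di} has no counterpart for \eqref{plain}, and a proof of Theorem \ref{main} has to use that $u$ is a function.
\end{remark}

\section{An almost everywhere maximum principle}\label{sec:MP}

In this section we work in $\R^D$, whose points are denoted by $X$. For a function or a Radon measure $\sigma$ we use the weighted norm
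\[
\|\sigma\|=\int_{\R^D}e^{-|X|}\ \dif|\sigma|(X).
\]
Let $\cL_i=\beta_i\cdot\nabla+g_{\mu_i}$ for $i=1,\dots,N$, where $\beta_i\in\R^D$ and the $\mu_i$ are L\'evy measures on $\R^D$ with bounded support, possibly zero. Let $\Gamma:[k_-,k_+]\ra\R^N$ be continuous with non-decreasing components. For a Borel function $u:\R^D\ra[k_-,k_+]$ we consider the distributions
\[
\sigma_k=\sum_{i=1}^N\cL_i\big[\Gamma_i(u\vee k)\big],\qquad k\in[k_-,k_+].
\]

\begin{theorem}\label{MP}
Let $\Omega\subset\R^D$ be open, and assume that
\begin{itemize}
\item[\emph{a)}] every $\sigma_k$ is a Radon measure on $\R^D$, and $\sup_k\|\sigma_k\|<\infty$;
\item[\emph{b)}] there is $h\in L^1_{\rm loc}(\Omega)$ such that $\sigma_k\geq-h$ in $\Omega$ for all $k$.
\end{itemize}
Then for every $k$, $\sigma_k^{\ac}\geq0$ a.e.~on $\Omega\cap\{u\leq k\}$.
\end{theorem}

On $\{u\leq k\}$ each $\Gamma_i(u\vee k)$ attains its global minimum, so the statement would be obvious if these functions were smooth. For rough functions it is not obvious even when all $\mu_i=0$, since the divergence of a bounded vector field can be a bounded function which is non-zero on the zero set of the field, see \cite{ADM}. We will have to use all the levels $k$ together.

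\subsection{The semigroup and the level sets}
Let $\Theta(\xi)=\xi+\sum_i\Gamma_i(\xi)$. Replacing $u$ by $\Theta(u)$ and $\Gamma$ by $\Gamma\circ\Theta^{-1}$, we may assume that $\Gamma$ is Lipschitz.

On $\R^N$ we use the norm $|y|=\sum_i|y_i|$ and the componentwise order. We set $\cC=[0,\infty)^N$ and $\cL_y=\sum_iy_i\cL_i$. An operator of the form $F\mapsto\int F(\cdot+z)\,\dif\lambda(z)$ is said to have \emph{kernel} $\lambda$, \emph{symbol} $\int e^{\mathrm i\zeta\cdot z}\dif\lambda(z)$, and \emph{tail} $\int_{|z|>1}e^{|z|}\dif|\lambda|(z)$.

Define $\Psi=(\Psi_1,\dots,\Psi_N)$ by $\cL_je^{\mathrm i\zeta\cdot X}=\Psi_j(\zeta)e^{\mathrm i\zeta\cdot X}$, and note that $\re\Psi_j\leq0$. By the L\'evy-Khintchine theorem \cite{Sa}, for each $y\in\cC$ there is an operator $S_y$ with symbol $e^{y\cdot\Psi}$ whose kernel is a probability measure. This kernel tends weakly to the Dirac mass as $y\ra0$. The adjoint $S_y^*$ has the reflected kernel. All these operators commute, and
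\[
S_{y+y'}=S_yS_{y'},\qquad\del_{y_i}S_y\phi=S_y\cL_i\phi\quad\text{for }\phi\in C_b^\infty(\R^D).
\]
By Lemma \ref{kernel} \emph{i)}, $S_y$ and $S_y^*$ are bounded for the norm $\|\cdot\|$, uniformly for bounded $y$.

Let $\chi_\xi=\one_{u>\xi}$. It is non-increasing and right-continuous in $\xi$, and for $a<b$,
\begin{equation}\label{kin}
\sigma_a-\sigma_b=\sum_i\cL_i\Big[\int_a^b\Gamma_i'(\xi)\chi_\xi\ \dif\xi\Big]=\int_a^b\cL_{\Gamma'(\xi)}\chi_\xi\ \dif\xi.
\end{equation}
Our operators commute with mollification, which turns $\chi_\xi$ and $\sigma_\xi$ into $C_b^\infty$ functions. In the proofs of Lemmas \ref{short} and \ref{lip}, differential identities are understood for the mollified functions, and the mollification is removed in the resulting estimates.

Finally, we set
\[
W(a,b)=\operatorname{span}\{\Gamma(\xi)-\Gamma(a):\ a\leq\xi\leq b\}.
\]
At points of differentiability in $(a,b)$ we have $\Gamma'(\xi)\in W(a,b)\cap\cC$. These vectors span $W(a,b)$, even if a null set of $\xi$ is discarded. In particular, $W(a,b)\cap\cC$ has non-empty interior in $W(a,b)$. For each $p\leq N$ we fix a probability density $\omega\in C_c^\infty((0,1)^p)$.

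\subsection{Separation of level sets}
We will show that the semigroup rarely connects $\{u\leq a\}$ with $\{u>b\}$ when the parameter $y$ is small. The first estimate concerns one interval of levels. Its constant does not depend on how flat $\Gamma$ is on that interval, and this is why no non-degeneracy condition is needed.

\begin{lemma}\label{short}
Let $a<b$, $v=\Gamma(b)-\Gamma(a)$, and $0<\tau\leq1$. Let $U$ be either $S_{sv}$ or $S_{sv}^*$ with $0\leq s\leq\tau^2$, or $S_yS_y^*$ with $0\leq y\leq\tau^2v$. Then
\[
\|U\chi_b-\chi_b\|\leq C\big(\tau+\|\chi_a-\chi_b\|^{1/2}\big),
\]
where $C$ does not depend on $a$, $b$, $\tau$, or $U$.
\end{lemma}

\begin{proof}
1)\quad We may assume that $p=\dim W(a,b)\geq1$. Choose $\xi_1,\dots,\xi_p\in[a,b]$ so that the vectors $w_i=\Gamma(\xi_i)-\Gamma(a)\in\cC$ span a parallelepiped of maximal $p$-dimensional volume. By Cramer's rule,
\begin{equation}\label{cramer}
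\Gamma(\xi)-\Gamma(a)=\sum_{j=1}^p\gamma_j(\xi)w_j\quad\text{with}\quad|\gamma_j(\xi)|\leq1,\qquad\xi\in[a,b].
\end{equation}
Let $R_{ij}=\gamma_j(\min\{u,\xi_i\})$ on $\{a<u\leq b\}$ and $R_{ij}=0$ elsewhere. Then $\int_a^{\xi_i}\Gamma'\chi_\xi\,\dif\xi=\chi_bw_i+\sum_jR_{ij}w_j$, and \eqref{kin} gives
\begin{equation}\label{system}
\cL_{w_i}\chi_b=\sigma_a-\sigma_{\xi_i}-\sum_j\cL_{w_j}R_{ij},\qquad R_{ij}^2\leq\chi_a-\chi_b.
\end{equation}

2)\quad For $\theta\in(0,1)^p$ write $\theta\cdot w=\sum_j\theta_jw_j$, and define
\[
M_\rho=\int\omega(\theta)S_{\rho\,\theta\cdot w}\ \dif\theta,\qquad M^i_\rho=\int\theta_i\,\omega(\theta)S_{\rho\,\theta\cdot w}\ \dif\theta.
\]
Let $Z_j=w_j\cdot\Psi(\zeta)$ and $|Z|=\sum_j|Z_j|$. We have $\re Z_j\leq0$. Integrating by parts twice in the variable $\theta_j$ for which $|Z_j|$ is largest, we see that the symbols of $M_\rho$ and $M_\rho^i$ are bounded by $C(1+\rho|Z|)^{-2}$.

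Since $\frac{\dif}{\dif\rho}M_\rho=\sum_iM_\rho^i\cL_{w_i}$, \eqref{system} shows that for $0<\delta<\tau$,
\[
M_\tau\chi_b-M_\delta\chi_b=\sum_i\int_\delta^\tau M^i_\rho(\sigma_a-\sigma_{\xi_i})\ \dif\rho-\sum_{i,j}B_{ij}R_{ij},
\]
where
\[
B_{ij}=\int_\delta^\tau M_\rho^i\cL_{w_j}\ \dif\rho=-\int_\delta^\tau\!\!\int\del_{\theta_j}(\theta_i\omega)\,S_{\rho\,\theta\cdot w}\ \dif\theta\,\frac{\dif\rho}\rho.
\]
By the first formula, the symbol of $B_{ij}$ is bounded by $C\int_0^\infty|Z|(1+\rho|Z|)^{-2}\dif\rho\leq C$. By the second formula and Lemma \ref{kernel} \emph{i)}, its tail is bounded by $C$. Lemma \ref{kernel} \emph{ii)} then gives $\|B_{ij}R_{ij}\|\leq C\|\chi_a-\chi_b\|^{1/2}$. We use assumption \emph{a)} and let $\delta\ra0$ to obtain
\begin{equation}\label{Mtau}
\|M_\tau\chi_b-\chi_b\|\leq C\big(\tau+\|\chi_a-\chi_b\|^{1/2}\big).
\end{equation}

3)\quad By \eqref{cramer}, $|v\cdot\Psi|\leq|Z|$. Hence the symbol of $U-I$ is bounded by $2\tau^2|Z|$. For $U=S_yS_y^*$ this holds because
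\[
0\leq1-e^{2y\cdot\re\Psi}\leq2|y\cdot\re\Psi|\leq2\tau^2|v\cdot\re\Psi|.
\]
It follows that the symbol of $(U-I)M_\tau$ is bounded by $C\tau$. So is its tail, and by Lemma \ref{kernel}, $\|(U-I)M_\tau\chi_b\|\leq C\tau$. We conclude by \eqref{Mtau} and the identity
\[
U\chi_b-\chi_b=(U-I)M_\tau\chi_b+(U-I)(\chi_b-M_\tau\chi_b).\qedhere
\]
\end{proof}

Next we combine several short intervals. In the rest of this section, constants may depend on the levels appearing in the statements.

\begin{lemma}\label{holder}
Let $a<c<b$ and $W(a,c)=W(c,b)=W$. Then, for all $y\in W\cap\cC$,
\[
\|(S_y\chi_b-\chi_a)^+\|+\|(S^*_y\chi_b-\chi_a)^+\|\leq C|y|^{1/4}.
\]
\end{lemma}

\begin{proof}
1)\quad The left-hand side is bounded, so we only consider small $y\neq0$. Let $p=\dim W$. Both $\Gamma$ and the monotone function $\xi\mapsto\|\chi_\xi\|$ are differentiable a.e. We can therefore choose common points of differentiability
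\[
a<\bar\xi_1<\dots<\bar\xi_p<c<\xi_1<\dots<\xi_p<b
\]
such that $\{\Gamma'(\xi_i)\}_i$ and $\{\Gamma'(\bar\xi_i)\}_i$ are bases of $W$. For small $\ell>0$, put
\[
b_i=\xi_i+\ell,\qquad v_i=\Gamma(b_i)-\Gamma(\xi_i)=\ell\,\Gamma'(\xi_i)+o(\ell),
\]
and define $\bar b_i$ and $\bar v_i$ in the same way. The $2p$ intervals $[\xi_i,b_i]$ and $[\bar\xi_i,\bar b_i]$ are disjoint. On each of them, Lemma \ref{short} with $\tau=\ell^{1/2}$ gives the bound $C\ell^{1/2}$.

Write $y=\sum_is_iv_i$, so that $|s_i|\leq C|y|/\ell$. Let $\hat y=\sum_is_i^+v_i$. Then $\hat y\in W\cap\cC$ and $|\hat y|\leq C|y|$. Each coordinate of $\R^N$ either vanishes on all of $W$ or is positive at $\sum_i\Gamma'(\bar\xi_i)$. Hence, if we take $\ell=C_1|y|^{1/2}$ with a large constant $C_1$, then
\[
|s_i|\leq\ell\qquad\text{and}\qquad\hat y\leq\ell\sum_i\bar v_i.
\]
The second inequality allows us to write $\hat y=\sum_iy^i$ with $0\leq y^i\leq\ell\bar v_i$. Define
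\[
U_i=\begin{cases}S^*_{s_iv_i}&\text{if }s_i\geq0,\\S_{-s_iv_i}&\text{if }s_i<0,\end{cases}\qquad\qquad\bar U_i=S_{y^i}S_{y^i}^*.
\]
Lemma \ref{short} applies to $U_i$ on $[\xi_i,b_i]$ and to $\bar U_i$ on $[\bar\xi_i,\bar b_i]$, and
\begin{equation}\label{product}
S_yU_1\cdots U_p=S_{\hat y}S_{\hat y}^*=\bar U_1\cdots\bar U_p.
\end{equation}

2)\quad Write $F\preceq G$ if $\|(F-G)^+\|\leq C|y|^{1/4}$. Up to a change of $C$, this relation is transitive and is preserved by the positive operators above. By Lemma \ref{short} and the monotonicity of $\chi_\xi$,
\[
\chi_b\leq\chi_{b_p}\preceq U_p\chi_{b_p}\leq U_p\chi_{b_{p-1}}\preceq U_pU_{p-1}\chi_{b_{p-1}}\preceq\dots\preceq U_p\cdots U_1\chi_c.
\]
Likewise,
\[
\bar U_1\cdots\bar U_p\chi_c\leq\bar U_1\cdots\bar U_p\chi_{\bar b_p}\preceq\bar U_1\cdots\bar U_{p-1}\chi_{\bar b_p}\preceq\dots\preceq\chi_{\bar b_1}\leq\chi_a.
\]
We apply $S_y$ to the first chain and use \eqref{product} to get $S_y\chi_b\preceq\chi_a$. The right-hand side of \eqref{product} is self-adjoint, so the same argument with $U_i^*$ in place of $U_i$ gives $S^*_y\chi_b\preceq\chi_a$.
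\end{proof}

After averaging in $y$, the exponent $1/4$ can be pushed arbitrarily close to $1$ by using more levels.

\begin{lemma}\label{lip}
Let $j\geq0$ and $\alpha_j=(1+3\cdot2^{-j})^{-1}$. Let $a=a_0<a_1<\dots<a_{j+2}=b$ satisfy $W(a_{i-1},a_i)=W$ for all $i$, where $p=\dim W\geq1$. Then for each $\ell\in(0,1]$ there is a probability density $\kappa_\ell\in C_c^\infty(W)$ such that
\begin{equation}\label{kappa}
\operatorname{supp}\kappa_\ell\subset\cC\cap\{|y|\leq C\ell\},\qquad\kappa_\ell\leq C\ell^{-p},\qquad\int_W|\nabla\kappa_\ell|\ \dif y\leq\frac C\ell,
\end{equation}
and such that $K_\ell=\int_W\kappa_\ell(y)S_y\,\dif y$ satisfies
\[
\|(K_\ell\chi_b-\chi_a)^+\|\leq C\ell^{\alpha_j}.
\]
\end{lemma}

\begin{proof}
For $j=0$ we rescale any smooth compactly supported density on $W$ with support in $\cC$, and use Lemma \ref{holder}. Assume now that the result holds for some $j$ on $[a,b]$, and let $b'>b$ with $W(b,b')=W$. We prove it for $j+1$ on $[a,b']$.
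\medskip

1)\quad Let $b\leq c<c'\leq b'$, $v=\Gamma(c')-\Gamma(c)$, and $s,\rho\in(0,1]$. We claim that
\begin{equation}\label{slide}
\|(S_{sv}K_\rho\chi_{c'}-K_\rho\chi_c)^+\|\leq C\big(s+s^2/\rho\big).
\end{equation}
To see this, we let the parameter follow the curve $y(\xi)=s(\Gamma(\xi)-\Gamma(c))\in\cC$. For a partition $(\eta_l)$ of $[c,c']$, the monotonicity of $\chi_\xi$ gives
\begin{align*}
S_{sv}K_\rho\chi_{c'}-K_\rho\chi_c&\leq\sum_l\big(S_{y(\eta_{l+1})}-S_{y(\eta_l)}\big)K_\rho\chi_{\eta_{l+1}}\\
&=s\sum_l\int_{\eta_l}^{\eta_{l+1}}S_{y(\xi)}K_\rho\cL_{\Gamma'(\xi)}\chi_{\eta_{l+1}}\ \dif\xi.
\end{align*}
We refine the partition and use the right-continuity of $\chi_\xi$. Since $\cL_{\Gamma'(\xi)}\chi_\xi=-\del_\xi\sigma_\xi$ by \eqref{kin}, an integration by parts in $\xi$ then leads to
\[
S_{sv}K_\rho\chi_{c'}-K_\rho\chi_c\leq s\big(K_\rho\sigma_c-S_{sv}K_\rho\sigma_{c'}\big)+s^2\int_c^{c'}S_{y(\xi)}\cL_{\Gamma'(\xi)}K_\rho\sigma_\xi\ \dif\xi.
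\]
For $w\in W$ we have $\cL_wK_\rho=-\int_W(w\cdot\nabla\kappa_\rho)S_y\,\dif y$. Hence \eqref{slide} follows from \eqref{kappa} and assumption \emph{a)}.
\medskip

2)\quad Choose $b=c_0<c_1<\dots<c_p\leq b'$ such that the vectors $v_i=\Gamma(c_i)-\Gamma(c_{i-1})\in\cC$ form a basis of $W$. Let $\rho=\ell^{2/(1+\alpha_j)}\leq\ell$ and $\theta\in(0,1)^p$. We apply \eqref{slide} on each $[c_{i-1},c_i]$ with $s=\ell\theta_i$, and then the induction hypothesis. This gives
\[
\big\|\big(S_{\ell\sum_i\theta_iv_i}K_\rho\chi_{b'}-\chi_a\big)^+\big\|\leq C\Big(\frac{\ell^2}\rho+\rho^{\alpha_j}\Big)\leq C\ell^{\alpha_{j+1}},
\]
since $2\alpha_j/(1+\alpha_j)=\alpha_{j+1}$. Now integrate against $\omega(\theta)\,\dif\theta$. The new density is the convolution of $\kappa_\rho$ with the image of $\omega$ under $\theta\mapsto\ell\sum_i\theta_iv_i$, and it satisfies \eqref{kappa}.
\end{proof}

\subsection{A non-linear test function}
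We want to test \eqref{kin} with a function that varies on the scale $\eps$ in the parameter $y$. This costs a factor $1/\eps$, so we need an error of size $o(\eps)$, while Lemma \ref{lip} only gives exponents below $1$. The missing gain comes from the fact that $\chi_\xi$ takes only the values $0$ and $1$. It allows us to use Lemma \ref{lip} on a scale $\ell$ much smaller than $\eps$. We fix an integer $J$ such that
\begin{equation}\label{J}
\alpha_J\Big(1+\frac1{16N}\Big)>1.
\end{equation}

\begin{lemma}\label{test}
Let $a_0<a_1<\dots<a_{J+4}=a<b$ satisfy $W(a_{i-1},a_i)=W(a,b)$ for all $i$. Then $\sigma_a^{\ac}\geq\sigma_b^{\ac}$ a.e.~on $\{u\leq a_0\}$.
\end{lemma}

\begin{proof}
Let $W=W(a,b)$, $p=\dim W$, $c=a_2$, and $\sigma=\sigma_a-\sigma_b$. If $p=0$ then $\sigma=0$, so we assume that $p\geq1$. The singular part of $\sigma$ is carried by a Lebesgue null set. Let $F$ be a compact subset of $\{u\leq a_0\}$ which does not meet this null set. By inner regularity it is enough to show that $\int_F\sigma^{\ac}\,\dif X\geq0$.

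For small $\eps>0$ we define
\[
E_\eps=c_W\,\eps^{-p}\int_{W\cap\cC}e^{-|y|/\eps}S_y^*\ \dif y,
\]
where $c_W$ is chosen so that $E_\eps1=1$, and we set
\[
\psi=E_\eps\big[2\cdot\one_{\R^D\setminus F}+\eps^{-1/8}\chi_c\big],\qquad\phi=(1-\psi)^+.
\]

1)\quad\emph{The function $\phi$ approximates $\one_F$.} Where $\psi<1$ we have $E_\eps\one_F>1/2$. The kernel of $E_\eps$ tends weakly to the Dirac mass, so $\{\psi<1\}$ lies within a distance $o(1)$ of $F$ as $\eps\ra0$. Since $\chi_{a_0}=0$ on $F$, Lemma \ref{holder} on $[a_0,a_2]$ gives $\int_FE_\eps\chi_c\,\dif X\leq C\eps^{1/4}$. Therefore
\[
\int_F1-\phi\ \dif X\leq\int_F\psi\ \dif X\leq2\int_FE_\eps\one_{\R^D\setminus F}\ \dif X+C\eps^{1/8}\longrightarrow0.
\]

2)\quad\emph{The set $\Sigma=\{u>a\}\cap\{\psi<1\}$ has measure $o(\eps)$.} Let $\ell=\eps^{1+1/(16N)}$, and let $K_\ell$ be given by Lemma \ref{lip} on $[c,a]$ with $j=J$. Comparing the densities in $y$ by means of \eqref{kappa}, we find that on $\{\psi<1\}$,
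\[
K_\ell^*\chi_c\leq C(\eps/\ell)^pE_\eps\chi_c\leq C\eps^{-1/16}\eps^{1/8}\leq\tfrac12
\]
when $\eps$ is small. Consequently
\[
\tfrac12|\Sigma|\leq\int_\Sigma K_\ell^*[1-\chi_c]\ \dif X=\int_{\R^D}(1-\chi_c)K_\ell\one_\Sigma\ \dif X.
\]
By step 1), there is a fixed ball which contains all points at distance at most $1$ from $\Sigma$. On this ball the weight $e^{-|X|}$ is bounded from below, and we use that $(1-\chi_c)K_\ell\one_\Sigma\leq(K_\ell\chi_a-\chi_c)^+$. The integral over the complement of the ball is at most $|\Sigma|$ times the tail of $K_\ell$. Thus
\[
\tfrac12|\Sigma|\leq C\ell^{\alpha_J}+C\ell|\Sigma|,
\]
and $|\Sigma|=o(\eps)$ by \eqref{J}.
\medskip

3)\quad\emph{A one-sided bound for the derivatives of $\phi$.} Let $v\in W\cap\cC$ and $s>0$. Translation by $sv$ maps $W\cap\cC$ into itself, and $|y+sv|=|y|+s|v|$ on this set. Hence $S^*_{sv}\psi\leq e^{s|v|/\eps}\psi$. By Jensen's inequality,
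\[
S^*_{sv}\phi\geq(1-S_{sv}^*\psi)^+\geq\phi-\big(e^{s|v|/\eps}-1\big)\one_{\psi<1}.
\]
We convolve with a standard mollifier $\varrho_\delta$, divide by $s$, and let $s\ra0$ to get
\[
\cL_v^*[\varrho_\delta*\phi]\geq-\frac{|v|}\eps\,\varrho_\delta*\one_{\psi<1}.
\]

4)\quad We test \eqref{kin} with $\varrho_\delta*\phi\in C_c^\infty(\R^D)$ and use step 3) with $v=\Gamma'(\xi)$:
\[
\int\varrho_\delta*\phi\ \dif\sigma=\int_a^b\!\!\int\chi_\xi\,\cL^*_{\Gamma'(\xi)}[\varrho_\delta*\phi]\ \dif X\dif\xi\geq-\frac C\eps\int\chi_a\ \varrho_\delta*\one_{\psi<1}\ \dif X.
\]
Choose $\delta\leq\eps$ so small that the last integral is at most $|\Sigma|+\eps^2$ and $\|\varrho_\delta*\phi-\phi\|_{L^1}\leq\eps$. By step 2), the right-hand side tends to $0$ as $\eps\ra0$.

The functions $\varrho_\delta*\phi$ take values in $[0,1]$. By step 1), they tend to $1$ in $L^1(F)$ and to $0$ at every point outside the closed set $F$, and their supports stay bounded. As $\sigma$ is absolutely continuous on $F$, the left-hand side tends to $\int_F\sigma^{\ac}\,\dif X$. This integral is therefore nonnegative.
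\end{proof}

\begin{proof}[Proof of Theorem \ref{MP}]
Fix $k$, let $\mathcal Z=\Omega\cap\{u\leq k\}$, and consider
\[
\Lambda=\{c\in[k,k_+]:\ \sigma_c^{\ac}\geq0\text{ a.e.~on }\mathcal Z\}.
\]
Since $\sigma_{k_+}=0$, we have $k_+\in\Lambda$. By assumption \emph{b)}, $c\in\Lambda$ if and only if $\sigma_c\geq-h\one_{\Omega\setminus\mathcal Z}$ in $\mathcal D'(\Omega)$. The map $c\mapsto\sigma_c$ is continuous into $\mathcal D'$, so $\Lambda$ is closed. Let $b=\min\Lambda$, and suppose that $b>k$.

The spaces $W(\xi,b)$ decrease as $\xi\uparrow b$. Since their dimension is finite, there are $a_0\in(k,b)$ and a space $W$ such that $W(\xi,b)=W$ for all $\xi\in[a_0,b)$. By the continuity of $\Gamma$, for each $a_i\in[a_0,b)$ there is $a_{i+1}\in(a_i,b)$ with $W(a_i,a_{i+1})=W$. In this way we find levels $a_0<\dots<a_{J+4}=a<b$ as in Lemma \ref{test}. Then $\sigma_a^{\ac}\geq\sigma_b^{\ac}\geq0$ a.e.~on $\mathcal Z$, which contradicts the minimality of $b$. Hence $k\in\Lambda$.
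\end{proof}

\section{Recovering the non-local dissipation}\label{sec:proof}

We now return to equation \eqref{eq}. Since $2(u\vee k)=u+k+|u-k|$, with corresponding identities for $f(u\vee k)$ and $A(u\vee k)$, every weak solution satisfies
\begin{equation}\label{mk}
m_k=g_\mu[A(u\vee k)]-\del_t(u\vee k)-\nabla\cdot f(u\vee k).
\end{equation}
The lower bound for $m_k^{\ac}$ comes from Theorem \ref{MP}, applied after the large jumps have been removed.

\begin{proof}[Proof of Theorem \ref{main} i)]
1)\quad Fix $r>0$ and any interval $[k_-,k_+]$ containing the values of $u$. Extend $u$ to $\R^{d+1}$ by the value $k_-$ outside $Q_T$. On $[k_-,k_+]$, write $f_l=f_l^1-f_l^2$ with $f_l^1,f_l^2$ continuous and non-decreasing. We take $D=d+1$ and the following $N=2d+2$ pairs $(\cL_i,\Gamma_i)$:
\[
(-\del_t,\mathrm{id}),\qquad(-\del_{x_l},f_l^1),\qquad(\del_{x_l},f_l^2),\qquad(\cG_r,A).
\]
By \eqref{mk}, for all $k\in[k_-,k_+]$,
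\begin{equation}\label{sig}
\sigma_k=m_k-g_\mu^r[A(u\vee k)]\geq-|h|-C_r\qquad\text{in }Q_T.
\end{equation}
This is assumption \emph{b)} of Theorem \ref{MP} with $\Omega=Q_T$. It also shows that $\sigma_k$ is a Radon measure in $Q_T$.

To check \emph{a)}, take $\vartheta_j\in C_c^\infty(0,T)$ with $0\leq\vartheta_j\leq1$, $\int|\vartheta_j'|\,\dif t\leq2$, and $\vartheta_j\ra\one_{(0,T)}$. The measures
\[
\sigma_k^j:=\sum_i\cL_i\big[\vartheta_j(t)\big(\Gamma_i(u\vee k)-\Gamma_i(k)\big)\big]=\vartheta_j\sigma_k-\vartheta_j'(u-k)^+
\]
converge to $\sigma_k$ in $\mathcal D'(\R^{d+1})$. By \eqref{sig}, their negative parts are bounded in the norm $\|\cdot\|$, uniformly in $j$ and $k$. Let $\varphi_R(X)=e^{-\sqrt{1+|X|^2}}\varphi(X/R)$ for $R\geq1$, where $0\leq\varphi\in C_c^\infty$ equals $1$ near the origin. These functions are bounded in $W^{2,1}$, so
\[
\Big|\int\varphi_R\ \dif\sigma_k^j\Big|\leq C\sum_i\|\cL_i^*\varphi_R\|_{L^1}\leq C.
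\]
Letting $R\ra\infty$, we see that the positive parts are uniformly bounded as well. Assumption \emph{a)} follows as $j\ra\infty$.
\medskip

2)\quad By Theorem \ref{MP} and \eqref{sig},
\[
m_k^{\ac}\geq g_\mu^r[A(u\vee k)]=\int_{|z|>r}\Delta_k^+\ \dif\mu(z)\qquad\text{a.e.~on }\{u\leq k\}.
\]
The function $-u$ is a weak solution of the equation with non-linearities $-f(-\,\cdot)$ and $-A(-\,\cdot)$, and its entropy production at the level $-k$ is $m_k$. Therefore we also have
\[
m_k^{\ac}\geq\int_{|z|>r}\Delta_k^-\ \dif\mu(z)\qquad\text{a.e.~on }\{u\geq k\}.
\]
On $\{u=k\}$ we take the mean of the two inequalities. In view of \eqref{nr}, we obtain $m_k^{\ac}\geq n_k^r$ a.e.~in $Q_T$. The singular part of $m_k$ is nonnegative because $m_k\geq-h$, and so $m_k\geq n_k^r$. As $r$ and $[k_-,k_+]$ were arbitrary, $u$ is an entropy solution.
\end{proof}

Now that $u$ is known to be an entropy solution, we can double the variables as in \cite{Kr,Al,CJ}. We compare $u$ with itself, and find that any absolutely continuous excess in $m_k$ would have to be present twice.

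\begin{proof}[Proof of Theorem \ref{main} ii)]
By the symmetry $u\mapsto-u$, it is enough to show that the nonnegative and locally integrable function $e=(m_k^{\ac}-n_k)\one_{u<k}$ vanishes.
\medskip

1)\quad Let $H=\frac12(1+\sgn)$. By part \emph{i)}, $m_c\geq n_c^r+e\one_{c=k}$ for every $c\in\R$. Moreover, $n^r_c=g_\mu^r[A(u\vee c)]-H(u-c)g_\mu^r[A(u)]$. With \eqref{mk} this gives
\begin{equation}\label{half}
\cG_r[A(u\vee c)]-\del_t(u\vee c)-\nabla\cdot f(u\vee c)\geq e\one_{c=k}-H(u-c)\,g_\mu^r[A(u)].
\end{equation}
Let $X=(x,t)$, $Y=(y,s)$, and $w(X,Y)=u(X)\vee u(Y)\vee k$. Let $\tilde g_\mu$ and $\tilde g_\mu^r$ be the versions of $g_\mu$ and $g_\mu^r$ in which $x$ and $y$ are shifted by the same $z$. We use \eqref{half} in the variable $X$ with $c=u(Y)\vee k$, and in the variable $Y$ with $c=u(X)\vee k$. We sum the two inequalities and add $\tilde g_\mu^r[A(w)]$ to both sides. In $\mathcal D'(Q_T\times Q_T)$ we get
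\begin{equation}\label{double}
\begin{split}
&(\cG_r^x+\cG_r^y+\tilde g_\mu^r)[A(w)]-(\del_t+\del_s)w-(\nabla_x+\nabla_y)\cdot f(w)\\
&\qquad\geq e(X)\one_{u(Y)\leq k}+e(Y)\one_{u(X)\leq k}+\int_{|z|>r}\Xi\ \dif\mu(z).
\end{split}
\end{equation}
To describe $\Xi$, let
\[
H_1=H(u(X)-u(Y)\vee k),\quad H_2=H(u(Y)-u(X)\vee k),\quad H_3=1-H_1-H_2.
\]
These weights are nonnegative, and they are carried by those of the three numbers $u(X),u(Y),k$ which equal $w$. Hence $A(w)=H_1A(u(X))+H_2A(u(Y))+H_3A(k)$. With $A_1=A(u(x+z,t))$ and $A_2=A(u(y+z,s))$, it follows that
\[
\Xi=A_1\vee A_2\vee A(k)-H_1A_1-H_2A_2-H_3A(k).
\]
In particular $\Xi\geq0$, and $\Xi\geq(A_1-A(k))^+$ when $u(X)\vee u(Y)<k$.
\medskip

2)\quad The drift terms cancel in $\cG_r^x+\cG_r^y+\tilde g_\mu^r-\tilde g_\mu$. For $r<1$, the adjoint of this operator therefore maps a fixed test function to a function with $L^1$-norm at most $C\int_{|z|\leq r}|z|^2\dif\mu$. Sending $r\ra0$ in \eqref{double}, we find that
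\begin{align*}
&\tilde g_\mu[A(w)]-(\del_t+\del_s)w-(\nabla_x+\nabla_y)\cdot f(w)\\
&\qquad\geq e(X)\one_{u(Y)\leq k}+e(Y)\one_{u(X)\leq k}+n_k(X)\one_{u(X)<k}\one_{u(Y)<k}.
\end{align*}
We test with $\varphi(X)\varrho_\delta(X-Y)$, where $0\leq\varphi\in C_c^\infty(Q_T)$ and $\varrho_\delta$ is a standard mollifier. The adjoints of the operators on the left act only on the factor $\varphi$. We let $\delta\ra0$ and use the continuity of translations in $L^1_{\rm loc}$ together with \eqref{mk}. The result is
\[
m_k\geq2e+n_k\one_{u<k}.
\]
Taking absolutely continuous parts on $\{u<k\}$, we get $e\geq2e$, and so $e=0$.
\end{proof}

\section{Anisotropic equations and some consequences}\label{sec:ext}

Theorem \ref{MP} allows any finite number of operators. We can therefore also treat
\begin{equation}\label{aniso}
\del_tu+\nabla\cdot f(u)=\sum_{j=1}^Mg_{\mu_j}[A_j(u)],
\end{equation}
with arbitrary L\'evy measures $\mu_j$ and continuous non-decreasing $A_j$. An example of such a diffusion is $-\sum_j(-\del_{x_j}^2)^{\lambda_j/2}A_j(u)$. In the definitions of Section \ref{sec:def}, each non-local term is now summed over $j$.

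\begin{theorem}
Theorem \ref{main} holds for equation \eqref{aniso}.
\end{theorem}

\begin{proof}
In the proof of part \emph{i)}, we replace the pair $(\cG_r,A)$ by the $M$ pairs $(g_{\mu_j}-g_{\mu_j}^r,A_j)$, so that $N=2d+1+M$. All other non-local terms in Section \ref{sec:proof} are summed over $j$. The weights $H_1,H_2,H_3$ do not depend on $j$, and the argument is unchanged.
\end{proof}

The finiteness of $M$ is used in \eqref{J} and in the proof of Theorem \ref{MP}. We do not know if the result holds for infinite sums, or for L\'evy measures that depend on $x$.

Next, the energy bound that is assumed in Carrillo's local theory \cite{Ca} is automatic for \eqref{eq}.

\begin{corollary}
If $u\in L^\infty(Q_T)$ satisfies \eqref{plain}, then for every compact $K\subset Q_T$,
\[
\iint_K\int_{|z|>0}\big|A(u(x+z,t))-A(u(x,t))\big|^2\ \dif\mu(z)\,\dif x\dif t<\infty.
\]
\end{corollary}

\begin{proof}
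By \eqref{nr}, the inner integral equals $2\int_{k_-}^{k_+}n_k\,\dif A(k)$ when $k_-\leq u\leq k_+$. By Theorem \ref{main}, $\iint_Kn_k\,\dif x\dif t\leq m_k(K)$. Testing \eqref{mk} with a fixed test function $\varphi\geq\one_K$ shows that $m_k(K)$ is bounded for $k\in[k_-,k_+]$.
\end{proof}

Theorem \ref{main} also says something when there is no diffusion.

\begin{corollary}
Let $u\in L^\infty(Q_T)$ be a weak solution of $\del_tu+\nabla\cdot f(u)=0$, and let $h\in L^1(Q_T)+L^\infty(Q_T)$. If
\[
\del_t|u-k|+\nabla\cdot q_k(u)\leq h\qquad\text{for all }k\in\R,
\]
then the same inequalities hold with $h=0$. Moreover, the left-hand side is a singular measure for all but countably many $k$.
\end{corollary}

For entropy solutions in one dimension with smooth flux, a finer description is known: the dissipation is concentrated on countably many Lipschitz curves \cite{BM}.

\begin{remark}
We close with two comments on the use of \eqref{plain}.
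\begin{itemize}
\item[1)] Every term in \eqref{plain} is continuous under bounded a.e.~convergence of $u$. To identify the strong limit of a numerical method, it is thus enough to have a discrete form of \eqref{plain}. The split cell entropy inequalities, and the passage to the limit in $\sgn(u-k)$, which are used in \cite[Section 4]{CJ}, can be omitted. By Remark \ref{mv}, convergence in the sense of Young measures is not enough.
\item[2)] For non-local HJB equations, it is a standard fact that viscosity solutions can be defined with or without splitting the operator \cite{BI}. This rests on the pointwise maximum principle. Theorem \ref{main} is the corresponding fact for entropy solutions, with Theorem \ref{MP} in the role of the maximum principle.
\end{itemize}
\end{remark}

\appendix
\section{Two kernel estimates}

We use the notation of Section \ref{sec:MP}. An operator with kernel $\lambda$ has norm at most $\int e^{|z|}\dif|\lambda|$ with respect to $\|\cdot\|$.

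\begin{lemma}\label{kernel}\
\begin{itemize}
\item[\emph{i)}] If $y,y'\in\cC$ and $|y|+|y'|\leq R$, then the tail of $S_yS_{y'}^*$ is at most $C_R(|y|+|y'|)$.
\item[\emph{ii)}] Let $B$ be an operator whose kernel is a finite signed measure. If its symbol and its tail are both bounded by $\gamma$, then $\|BF\|\leq C\gamma\|F^2\|^{1/2}$ for all bounded $F$, where $C$ depends only on $D$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{i)} Let $P$ be the kernel of $S_yS_{y'}^*$. The $\mu_i$ have bounded support, so $\Psi$ is entire, and by \cite[Theorem 25.17]{Sa},
\[
\int e^{\eta\cdot z}\,\dif P(z)=\exp\big(y\cdot\Psi(-\mathrm i\eta)+y'\cdot\Psi(\mathrm i\eta)\big),\qquad\eta\in\R^D.
\]
It follows that $\int(\cosh(\sqrt D\,z_l)-1)\,\dif P\leq C_R(|y|+|y'|)$ for $l=1,\dots,D$. The sum of these nonnegative integrands is at least $\cosh|z|-1$, which exceeds a fixed multiple of $e^{|z|}$ when $|z|>1$.
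\medskip

\emph{ii)} Write $B=B'+B''$ by restricting the kernel to $\{|z|\leq1\}$ and to $\{|z|>1\}$. Then $\|B''F\|\leq\gamma\|F\|$, and the symbol of $B'$ is bounded by $2\gamma$. By Plancherel's theorem, for every $X_0\in\R^D$,
\[
\int_{|X-X_0|<1}|B'F|^2\ \dif X\leq4\gamma^2\int_{|X-X_0|<2}F^2\ \dif X.
\]
We multiply by $e^{-|X_0|}$ and integrate in $X_0$ to get $\|(B'F)^2\|\leq C\gamma^2\|F^2\|$. It remains to apply the Cauchy-Schwarz inequality $\|G\|\leq C\|G^2\|^{1/2}$ to $G=F$ and $G=B'F$.
\end{proof}

\end{document}
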